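\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Sharp Quantum Ergodicity for toral point scatterers]
{Sharp Quantum Ergodicity for Point Scatterers on Flat Tori}
\author{Claude}
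\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the new eigenfunctions of a point scatterer on a flat
two-dimensional torus are quantum ergodic {\em if and only if} the torus is
arithmetic. No diophantine condition is needed. On every arithmetic torus we
find the optimal exponent in the rate of equidistribution: uniformly in the
coupling, the rate is $(\log\lambda)^{-\gamma+o(1)}$ with
$\gamma=\sqrt2-\Gamma(3/2)/\Gamma(5/4)^2=0.3355\ldots$. At most
$x/(\log x)^{1-o(1)}$ eigenfunctions of energy up to $x$ fail to
equidistribute, and this exponent is optimal as well. For the weak and strong
coupling quantizations the rate improves to $(\log\lambda)^{-(\log2)/2+o(1)}$,
which is sharp on the square torus.
\end{abstract}

\maketitle

\section{Introduction}

A delta potential on a flat torus does not alter the classical flow, but it does
alter the eigenfunctions. Since the work of \v Seba \cite{Seba}, it has been used
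to test how far such a perturbation can make an integrable quantum system look
chaotic.

Rudnick and Uebersch\"ar \cite{RU} proved that almost all of the perturbed
eigenfunctions equidistribute in position. Kurlberg and Uebersch\"ar \cite{KU}
proved equidistribution in phase space on the {\em square} torus, and Yesha
\cite{Y} did so on the cubic three-torus. The extension of \cite{KU} to all
rational lattices is suggested in \cite{U}. In the other direction, Quantum
Ergodicity fails on rectangular tori whose squared aspect ratio is a diophantine
irrational \cite{KU2}.

In this paper we decide the question for every flat two-dimensional torus. Where
equidistribution holds, we determine its rate and the number of exceptions.

\subsection{Spectrum of the point scatterer}
Let $\LL\subset\R^2=\C$ be a lattice and $\T^2=\R^2/2\pi\LL^*$. The Laplace
eigenvalues and their multiplicities are
$$S=\{|\xi|^2:\xi\in\LL\},\qquad r(n)=|\{\xi\in\LL:|\xi|^2=n\}|.$$
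We call $\T^2$ {\em arithmetic} if the quadratic form $|\xi|^2$ on $\LL$ is
proportional to an integral form. For positive $m\in S$, let $m_-$ be the
preceding element of $S$ and let $I_m=(m_-,m)$. A sequence
$\Lambda=\{\lambda_m\}$ {\em interlaces} with $S$ if $\lambda_m\in I_m$ for all
$m$. We put $S(x)=S\cap(0,x]$. Densities, and the words ``almost all'', are
relative to $|S(x)|$.

We place the scatterer at the origin. The operator $-\Delta+\alpha\delta_0$ is
realized as a self-adjoint extension, see \cite{RU}. The eigenfunctions which
feel the scatterer, called {\em new}, are the Green's functions
$G_\lambda=(\Delta+\lambda)^{-1}\delta_0$ for which
\begin{equation}\label{spec}
F(\lambda):=\sum_{n\in S}r(n)\Big(\frac1{n-\lambda}-\frac n{n^2+1}\Big)
\end{equation}
equals a constant determined by the extension. This is the {\em weak coupling}
quantization. Its positive new eigenvalues interlace with $S$.

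\subsection{Strong coupling}
In the {\em strong coupling} quantization one keeps only the terms of
\eqref{spec} in a window of size $\lambda^\delta$ around $\lambda$, see
\cite[\S1.2]{KU}. The new eigenvalues again interlace with $S$. If
$1/3<\delta<1$, partial summation with the classical remainder $O(t^{1/3})$ in
the count of $|\xi|^2\le t$ shows that they satisfy
\begin{equation}\label{coupling}
F(\lambda_m)=\alpha_0+\alpha_1\log\lambda_m+o(1)
\end{equation}
for some constants $\alpha_0,\alpha_1$. The weak coupling quantization satisfies
\eqref{coupling} with $\alpha_1=0$.

\subsection{Semiclassical measures}
Let $g_\lambda=G_\lambda/\|G_\lambda\|_2$. For $a\in C^\infty(S^*\T^2)$, let
$\bar a$ be the Liouville average of $a$ and put
$$E_a(\lambda)=\langle\Op(a)g_\lambda,g_\lambda\rangle-\bar a .$$
The quantization $\Op$ is recalled in Section \ref{sec:quant}. We say that
{\em Quantum Ergodicity holds for $\Lambda$} if there is a full density subset of
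$S$ along which $E_a(\lambda_m)\to0$ for every $a$.

\subsection{Main results}
\begin{thm}\label{QE}
Let $\T^2$ be any flat torus and let $\Lambda$ be any interlacing sequence. Then
Quantum Ergodicity holds for $\Lambda$ if and only if $\T^2$ is arithmetic.

If $\T^2$ is not arithmetic, there are an observable $a$, a constant $c>0$ and a
set of $m\in S$ of positive upper density such that $E_a(\lambda)\geq c$ for all
$\lambda\in I_m$.
\end{thm}

To state the rate, put $w_k(n)=\sum_{\xi\in\LL,\,|\xi|^2=n}(\xi/|\xi|)^k$ and
$$M(s)=\frac1{2\pi}\int_0^{2\pi}|1+e^{i\phi}|^s\,d\phi
=\frac{\Gamma(1+s)}{\Gamma(1+s/2)^2},$$
$$M_*=M(1/2)=1.0787\ldots,\qquad \gamma=\sqrt2-M_*=0.3355\ldots.$$

\begin{thm}\label{rate}
Let $\T^2$ be arithmetic.
\begin{itemize}
\item[(i)] There is a full density subset $S'\subset S$ such that, for every
$a\in C^\infty(S^*\T^2)$ and $\eps>0$,
$$\sup_{\lambda\in I_m}|E_a(\lambda)|\ll_{a,\eps}(\log m)^{-\gamma+\eps},
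\qquad m\in S'.$$
\item[(ii)] Let $a=e^{ik\phi}$, where $k\ne0$ and $w_k(n)\neq0$ for some $n>0$.
Then
$$\sup_{\lambda\in I_m}|E_a(\lambda)|\gg(\log m)^{-\gamma}$$
on a set of $m\in S$ of positive lower density.
\end{itemize}
\end{thm}

Such $k$ exist for every lattice, since an atomic measure on the circle is not
uniform. On the square torus they are the nonzero multiples of $4$. The
previously known exponent, for a fixed momentum mode on the square torus, was
$(\log2)/2-1/4=0.0965\ldots$ \cite[Proposition 3.1]{KU}.

\begin{thm}\label{exc}
Let $\T^2$ be arithmetic. For every $a\in C^\infty(S^*\T^2)$ and $\eta>0$,
$$\Big|\Big\{m\in S(x):\sup_{\lambda\in I_m}|E_a(\lambda)|>\eta\Big\}\Big|
\le\frac{x}{(\log x)^{1-o(1)}}.$$
For suitable $a$ and $\eta$ the left-hand side is $\gg x/\log x$.
\end{thm}

Here $|S(x)|\asymp x/\sqrt{\log x}$. On the square torus, exceptional
eigenfunctions also occur in the weak and strong coupling quantizations
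\cite{KR,KLR}.

The lower bounds above allow any interlacing sequence, as does the theorem of
\cite{KU}. Under \eqref{coupling} the rate is slightly better, since
$(\log2)/2=0.3465\ldots>\gamma$.

\begin{thm}\label{phys}
Let $\T^2$ be arithmetic and let $\Lambda$ be an interlacing sequence satisfying
\eqref{coupling}. Along a full density subset of $S$ we have, for all $a$ and
$\eps>0$,
$$E_a(\lambda_m)\ll_{a,\eps}(\log m)^{-(\log2)/2+\eps}.$$
If $\LL=\Z^2$ and $a=e^{ik\phi}$ with $4\mid k$, $k\ne0$, then
$|E_a(\lambda_m)|=(\log m)^{-(\log2)/2+o(1)}$ for almost all $m$.
\end{thm}

\begin{remark}
The exponent $\gamma$ has the following informal explanation. At a typical
$\lambda$, a sum $\sum u(n)/(n-\lambda)^2$ with $u\geq0$ is about as large as the
square of the mean of $u^{1/2}$. For $u=|w_k|$ and $u=r$ this gives
$(\log\lambda)^{M_*-2}$ and $(\log\lambda)^{\sqrt2-2}$. Thus most of the mass of
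$g_\lambda$ comes from rare eigenvalues of large multiplicity, rather than from
the neighbours of $\lambda$. The two bounds of Theorem \ref{rate} differ by a
factor $(\log m)^{o(1)}$, which we do not determine.
\end{remark}

Several steps follow earlier work. The treatment of mixed modes is that of
\cite{RU}. The use of multiplicativity and Hecke's theorem to bound $w_k$ appears
in \cite{EH,KU}. The passage from pair correlation to localization on irrational
tori is modelled on \cite[\S4]{KU2}. We locate the rare eigenvalues by the method
of Matom\"aki and Radziwi\l\l\ \cite{MR}, with a few marked prime factors as in
\cite{Ter}. A related result for divisor functions is in \cite{Sun}.

\section{The matrix elements}

Throughout, $x$ is large, $\ell=\log x$ and $L=\log\log x$. The divisor function
is $\tau$, with $\tau(0)=1$. Implied constants may depend on $\LL$ and on fixed
parameters such as $a$, $\eps$ and $s$.

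\subsection{Quantization of phase space observables}\label{sec:quant}
Write $a=\sum_{\zeta\in\LL,k\in\Z}\hat a(\zeta,k)e_{\zeta,k}$, where
$e_{\zeta,k}(y,\phi)=e^{i\langle\zeta,y\rangle+ik\phi}$. As in \cite{KU}, we put
$\Op(a)=\sum\hat a(\zeta,k)\Op(e_{\zeta,k})$, where $\Op(e_{\zeta,k})$ is the
unitary operator
$$e^{i\langle\xi,y\rangle}\mapsto(\xi/|\xi|)^ke^{i\langle\xi+\zeta,y\rangle}.$$
For $\xi=0$ we read $\xi/|\xi|$ as $1$. The Fourier coefficients of $G_\lambda$
are proportional to $c(\xi)=(|\xi|^2-\lambda)^{-1}$. Put
$$D(\lambda)=\sum_{n\in S}\frac{r(n)}{(n-\lambda)^2},\qquad
N_k(\lambda)=\sum_{n\in S}\frac{w_k(n)}{(n-\lambda)^2}.$$

If $\T^2$ is arithmetic, the ratio of two generators of $\LL$ lies in an
imaginary quadratic field $K$. After a rotation and a dilation, which do not
affect our theorems, we may assume that
$$f\OO\subset\LL\subset\OO .$$
Here $\OO$ is the ring of integers of $K$, and $f\ge3$ is an integer divisible by
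the discriminant of $K$. Then $S\subset\Z$ and $r(n)\ll\tau(n)$. We shall use
the trivial bound
\begin{equation}\label{tail}
\sum_{n\geq0,\ |n-\lambda|\ge Y}\frac{\tau(n)}{(n-\lambda)^2}\le\frac{x^{o(1)}}Y
\qquad(\lambda\asymp x,\ 1\le Y\ll x).
\end{equation}

\subsection{Mixed modes}
\begin{lem}\label{mixed}
Let $\T^2$ be arithmetic. For all but $O(x^{19/20})$ elements $m\in S\cap(x,2x]$
the following holds. For all $\lambda\in I_m$ and all $a$, we have
$D(\lambda)\ge x^{-1/10}$ and
$$E_a(\lambda)=\sum_{k\ne0}\hat a(0,k)\frac{N_k(\lambda)}{D(\lambda)}
+O_a(x^{-1/25}).$$
\end{lem}

\begin{proof}
Discard the $O(x^{19/20})$ elements with $m-m_->x^{1/20}$. For the others,
$D(\lambda)\geq x^{-1/10}$.

Let $Y=x^{1/5}$. Call $\xi$ resonant if $|\xi|^2\le3x$ and
$\big||\xi+\zeta|^2-|\xi|^2\big|\le2Y$ for some $\zeta\in\LL$ with
$0<|\zeta|\le x^{1/100}$. Each $\zeta$ confines $\xi$ to a strip of width $O(Y)$,
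so there are $O(x^{1/50}Y\sqrt x)$ resonant points. Discard also the
$O(x^{23/25})$ elements $m$ within $2Y$ of $|\xi|^2$ for some resonant $\xi$.

For the remaining $m$, for such $\zeta$ and for every $\xi$, one of $|c(\xi)|$
and $|c(\xi+\zeta)|$ is at most $1/Y$. By Cauchy--Schwarz and \eqref{tail},
$$|\langle\Op(e_{\zeta,k})g_\lambda,g_\lambda\rangle|
\le\frac{\sum_\xi|c(\xi)c(\xi+\zeta)|}{D(\lambda)}
\le\frac{x^{o(1)}}{(YD(\lambda))^{1/2}}\le x^{-1/20+o(1)}.$$
The modes with $|\zeta|>x^{1/100}$ are negligible because $\hat a$ decays
rapidly. The modes with $\zeta=0$ give the main term, by \eqref{pure} below.
\end{proof}

\subsection{Pure momentum modes}
On any torus, an observable $a=a(\phi)$ satisfies
\begin{equation}\label{pure}
\langle\Op(a)g_\lambda,g_\lambda\rangle
=\frac1{D(\lambda)}\sum_{\xi\in\LL}a(\arg\xi)c(\xi)^2 .
\end{equation}
For $a=e^{ik\phi}$ this is $N_k(\lambda)/D(\lambda)$.

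\begin{lem}\label{weak}
On any torus, for $t\ge x^{-1/2}$, the set of $\lambda\in[0,3x]$ with
$D(\lambda)>t$ has measure $O\big(t^{-1/2}\sum_{n\le4x}r(n)^{1/2}\big)$.
\end{lem}

\begin{proof}
The terms $n>4x$ contribute $O(1/x)$ to $D(\lambda)$. So on this set
$$\sum_{n\le4x}\min\Big(1,\frac{2r(n)}{t(n-\lambda)^2}\Big)\ge1.$$
Now integrate over $\lambda$.
\end{proof}

\section{Pure momentum observables on arithmetic tori}\label{sec:arith}

In this section $\T^2$ is arithmetic. We prove the following two propositions.

\begin{prop}\label{upper}
Let $0<\eps<1/100$. There is a full density subset $S_1\subset S$ such that
$E_a(\lambda)\ll_{a,\eps}(\log m)^{-\gamma+2\eps}$ for all $a$, all $m\in S_1$
and all $\lambda\in I_m$.
\end{prop}

\begin{prop}\label{lower}
Fix $k$ as in Theorem \ref{rate}(ii). Then
$|N_k(\lambda)|\gg\ell^{-\gamma}D(\lambda)$ on a subset of $[x/2,3x]$ of measure
$\gg x$.
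\end{prop}

\subsection{Preliminary results}
The results stated here are either quoted or proved in Section \ref{sec:nt}.

Write $n=n_0n_1$, where every prime factor of $n_0$ divides $f$ and $(n_1,f)=1$.
Let $\omega_1(n)$ be the number of primes dividing $n_1$ which split in $K$. Let
$\beta(n)=1$ if $n_1$ is the norm of an ideal of $\OO$, and $\beta(n)=0$
otherwise. Thus $\beta$ is multiplicative and equals $1$ on $S$.

Let $\Psi_k$ be the set of Hecke characters modulo $f$ with
$\psi((\alpha))=(\alpha/|\alpha|)^k$ for $\alpha\equiv1\bmod^\times f$. Since
$f\geq3$, the only unit congruent to $1$ modulo $f$ is $1$. Hence $|\Psi_k|$
equals the ray class number $h_f$ for every $k$. Put
$$t_\psi(n)=\sum_{N\fa=n}\psi(\fa),\qquad
\Phi_k(n)=\tau(n_0)\sum_{\psi\in\Psi_k}|t_\psi(n_1)|,\qquad\Phi_k(0)=1.$$
Each $t_\psi$ is multiplicative and $|t_\psi|\le\tau$. Therefore
\begin{equation}\label{submult}
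\Phi_k(n)\le h_f\tau(n),\qquad
\Phi_k(uv)\le\tau(u)\Phi_k(v)\quad\text{if }(u,v)=1.
\end{equation}

\begin{lem}\label{hecke}
There are numbers $c_\psi(n_0)$, with $|c_\psi(n_0)|\le6\tau(n_0)$, such that
$$w_k(n)=\sum_{\psi\in\Psi_k}c_\psi(n_0)t_\psi(n_1)\qquad(n\geq1).$$
In particular $|w_k|\le6\Phi_k$ and $r\le6\Phi_0$. Moreover
$r(n)\gg2^{\omega_1(n)}$ for positive $n\in S$.
\end{lem}

\begin{lem}\label{mean}
Fix $z,s>0$. There is $C=C(z,s)$ such that, uniformly in $k\ne0$,
$$\frac\ell x\sum_{1\le n\le x}z^{\omega_1(n)}\Phi_k(n)^s
+\sum_{1\le n\le x}\frac{z^{\omega_1(n)}\Phi_k(n)^s}n\ll|k|^C\ell^{zM(s)/2}.$$
With $\Phi_0(n)^s$ in place of $\Phi_k(n)^s$ the bound is $\ell^{z2^s/2}$, and
with $\beta(n)$ in its place the bound is $\ell^{z/2}$. For fixed $k$ as in
Theorem \ref{rate}(ii),
\begin{equation}\label{meanlower}
\sum_{x<n\le2x}|w_k(n)|^{1/2}\gg x\ell^{M_*/2-1}.
\end{equation}
\end{lem}

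We need the following case of the Nair--Tenenbaum inequality, in the uniform
version due to Henriot.

\begin{thm}[{\cite[Corollary 1 and the remark after it]{Hen}}]\label{henriot}
Suppose that $\Theta:\N^2\to[0,\infty)$ satisfies
$\Theta(u_1v_1,u_2v_2)\le\tau(u_1)\tau(u_2)\Theta(v_1,v_2)$ whenever
$(u_1u_2,v_1v_2)=1$. Then, for $0<|h|\le x/2$,
$$\sum_{x<n\le2x}\Theta(n,n+h)\ll\fS(h)\frac x{\ell^2}
\sum_{n,n'\le x}\frac{\Theta(n,n')}{nn'},\qquad
\fS(h)=\Big(\frac{|h|}{\varphi(|h|)}\Big)^C.$$
The constant $C$ and the implied constant are absolute.
\end{thm}

Note that $\sum_{0<|h|\le H}\fS(h)\ll H$. Next, we have
\begin{equation}\label{count}
|S(x)|\asymp x\ell^{-1/2},\qquad\sum_{m\in S(x)}(m-m_-)^{5/4}\ll x\ell^{1/8}.
\end{equation}
The first estimate is due to Bernays \cite{Ber}. The second is
\cite[Theorem 1.5(ii)]{MR2} for the set $S_0$ of norms of nonzero elements of
$\OO$, and it passes to $S$ because $f^2S_0\subset S$.

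The last ingredient gives the lower bound for $D(\lambda)$. Put
$$\rho=1-\frac{1-\log\sqrt2}{\sqrt2}=0.5379\ldots,\qquad\text{so that}\qquad
\frac{\log2}{\sqrt2}-2\rho=\sqrt2-2 .$$

\begin{prop}\label{short}
Fix $0<\eps<1$. Outside a set of measure $O(x\ell^{-\eps/100})$, every
$\lambda\in[x,2x]$ lies within $O(\ell^{\rho+\eps})$ of some $n\in S$ with
$r(n)\gg\ell^{(\log2)/\sqrt2}$.
\end{prop}

\subsection{Proof of Proposition \ref{upper}}
Let $A$ be large in terms of $\eps$, and put
$$W(n)=\sum_{k\ne0}|k|^{-A}\Phi_k(n).$$
Let $x$ run over the powers of $2$. We define $S_1\cap(x,2x]$ as the set of
$m\in S\cap(x,2x]$ with the following properties, where $n$ stands for each of
$m$ and $m_-$.
\begin{enumerate}
\item $\ell^{(\log2)/2-\eps}\le r(n)\le\ell^{(\log2)/2+\eps}$ and
$W(n)\le\ell^\eps$.
\item $m-m_-\le\ell^{1/2+\eps}$.
\item The other eigenvalues contribute little:
$$\sum_{n'\ne n}\frac{W(n')}{(n'-n)^2}\le\ell^{M_*-2+\eps},\qquad
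\sum_{n'\ne n}\frac{r(n')}{(n'-n)^2}\le\ell^{\sqrt2-2+\eps}.$$
\item $D(\lambda)\ge\ell^{\sqrt2-2-\eps}$ for all $\lambda\in I_m$.
\item The conclusion of Lemma \ref{mixed} holds.
\end{enumerate}
We show in Section \ref{sec:density} that $S_1$ has full density.

Let $m\in S_1$ and $\lambda\in I_m$. By property (5), Lemma \ref{hecke} and the
decay of $\hat a$,
\begin{equation}\label{EW}
E_a(\lambda)\ll\frac1{D(\lambda)}\sum_{n\in S}\frac{W(n)}{(n-\lambda)^2}
+x^{-1/25}.
\end{equation}
The terms $n=m,m_-$ contribute at most
$\max_{n=m,m_-}W(n)/r(n)\le\ell^{-(\log2)/2+2\eps}$. Every other $n\in S$ is
closer to $m$ or to $m_-$ than to $\lambda$. By properties (3) and (4) these
terms contribute at most $2\ell^{M_*-\sqrt2+2\eps}$. Since $\gamma<(\log2)/2$,
the proposition follows. \qed

\subsection{Proof that $S_1$ has full density}\label{sec:density}
By \eqref{count} it is enough to show that each property fails for
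$o(x\ell^{-1/2})$ elements of $S\cap(x,2x]$. In properties (1) and (3) we need
only consider $n=m$, since we may also remove the successor of each element that
fails. Property (5) is Lemma \ref{mixed}. Property (2) holds for almost all $m$
because the gaps have total length $O(x)$.

For the other properties, note that for fixed $0<s\le1$ and $A$ large in terms of
$s$, the inequality $W^s\le\sum_k|k|^{-As}\Phi_k^s$ and Lemma \ref{mean} give
\begin{equation}\label{Wmean}
\frac\ell x\sum_{1\le n\le 2x}W(n)^s+\sum_{1\le n\le 2x}\frac{W(n)^s}n
\ll\ell^{M(s)/2}.
\end{equation}

\subsubsection{Property (1)}
Since $\int_0^{2\pi}\log|1+e^{i\phi}|\,d\phi=0$, we have $M(s)=1+O(s^2)$ as
$s\to0$. By \eqref{Wmean} and Markov's inequality, the number of $n\le2x$ with
$W(n)>\ell^\eps$ is $O(x\ell^{-1/2-\eps s+O(s^2)})$.

The same bound holds for the number of $n\in S(2x)$ with
$r(n)>\ell^{(\log2)/2+\eps}$, using the mean of $\Phi_0^s$. It also holds for
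those with $\omega_1(n)\le(1/2-\eps)L$, using the mean of
$e^{-s\omega_1}\beta$. Take $s$ small in terms of $\eps$ and recall that
$r(n)\gg2^{\omega_1(n)}$.

\subsubsection{Property (3)}
By \eqref{tail}, the terms with $|n'-n|>x/2$ are negligible. Let $1/2<s<1$. We
apply Theorem \ref{henriot} to $\Theta(n,n')=\beta(n)W(n')^s$, which is allowed
by \eqref{submult}. With \eqref{Wmean} this gives
$$\sum_{x<n\le2x}\beta(n)\Big(\sum_{0<|h|\le x/2}\frac{W(n+h)}{h^2}\Big)^s
\ll\sum_{h\ne0}\frac{\fS(h)}{|h|^{2s}}\,x\ell^{-3/2+M(s)/2}
\ll x\ell^{-1/2}\ell^{M(s)/2-1}.$$
So the first inequality of property (3) fails for a proportion
$O(\ell^{M(s)/2-1-s(M_*-2+\eps)})$ of the elements. At $s=1/2$ this exponent
equals $-\eps/2$, so it is negative for $s$ slightly larger than $1/2$. The second
inequality is treated in the same way, with $\Phi_0$ and $2^s$ in place of $W$ and
$M(s)$.

\subsubsection{Property (4)}
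Theorem \ref{henriot} with $\Theta(n,n')=\beta(n)\beta(n')$ gives
\begin{equation}\label{smallgaps}
|\{m\in S\cap(x,2x]:m-m_-\le H\}|\ll xH/\ell\qquad(H\le x/2).
\end{equation}
So almost all gaps $I_m$ have length at least $\ell^{1/2-\eps/600}$. Apply
Proposition \ref{short} with $\eps/3$ in place of $\eps$. Only
$O(x\ell^{-1/2-\eps/600})$ of these gaps lie inside its exceptional set.

Suppose that $I_m$ contains a non-exceptional point and satisfies property (2).
As $\rho>1/2+\eps$, all of $I_m$ lies within $O(\ell^{\rho+\eps/3})$ of some $n$
with $r(n)\gg\ell^{(\log2)/\sqrt2}$. This term alone gives
$D(\lambda)\gg\ell^{\sqrt2-2-2\eps/3}$ on $I_m$. \qed

\subsection{Proof of Proposition \ref{lower}}
We look for values of $\lambda$ at which one term dominates $N_k(\lambda)$. Let
$\sigma=\ell^{M_*/2-1}$, let $\delta>0$ be a small constant, and put
$$\varrho_n=\delta\sigma^{-1}|w_k(n)|^{1/2}\ \le\
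R_n=\delta\sigma^{-1}(6\Phi_k(n))^{1/2}.$$
For $x<n\le2x$, let $J_n=\{\lambda:0<|\lambda-n|\le\varrho_n/2\}$ and
$$Z_n(\lambda)=\sum_{0<|h|\le x/2}
\min\Big(1,\frac{R_{n+h}^2}{(n+h-\lambda)^2}\Big).$$

Suppose that $\lambda\in J_n$ and $Z_n(\lambda)<1$. The term $n$ of
$N_k(\lambda)$ has modulus at least $4\sigma^2/\delta^2$. By \eqref{tail} and the
bound on $Z_n$, the other terms have total modulus at most
$\sigma^2/\delta^2+x^{-1+o(1)}$. Hence $|N_k(\lambda)|\ge\sigma^2$. Moreover
$\lambda$ lies in no other $J_{n'}$. The set of such $\lambda$ therefore has
measure at least
\begin{equation}\label{measure}
\sum_{x<n\le2x}\varrho_n-\sum_{x<n\le2x}\int_{J_n}Z_n(\lambda)\,d\lambda .
\end{equation}
The first sum is $\gg\delta x$ by \eqref{meanlower}.

In the second sum, the term $(n,h)$ is at most $\Theta_h(n,n+h)$, where
\begin{align*}
\Theta_h(n,n')&=\int_\R\frac{2R_n^2}{R_n^2+t^2}\cdot
\frac{2R_{n'}^2}{R_{n'}^2+(t-h)^2}\,dt
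=4\pi R_nR_{n'}\frac{R_n+R_{n'}}{(R_n+R_{n'})^2+h^2}.
\end{align*}
The last equality is the semigroup property of the Poisson kernel. The integral
formula and \eqref{submult} show that $\Theta_h$ satisfies the hypothesis of
Theorem \ref{henriot}. Also $\sum_{h\ne0}\fS(h)y/(y^2+h^2)\ll1$ uniformly in
$y>0$. By Lemma \ref{mean}, the second sum in \eqref{measure} is thus
$$\ll\frac x{\ell^2}\Big(\sum_{1\le n\le x}\frac{R_n}n\Big)^2\ll\delta^2x.$$
Fixing $\delta$ small, we obtain $|N_k(\lambda)|\ge\ell^{M_*-2}$ on a subset of
$[x/2,3x]$ of measure $\gg x$.

Finally, by Lemmas \ref{weak} and \ref{mean}, we have
$D(\lambda)\le C\ell^{\sqrt2-2}$ outside a set of measure $O(x/\sqrt C)$. Taking
$C$ large completes the proof. \qed

\section{Pair correlation on non-arithmetic tori}

\begin{prop}\label{pair}
If $\T^2$ is not arithmetic, then along some sequence $x\to\infty$,
$$\big|\big\{(\xi,\xi')\in\LL^2:|\xi|^2,|\xi'|^2\le x,\
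\big||\xi|^2-|\xi'|^2\big|\le1\big\}\big|\ll x.$$
\end{prop}

\subsection{Preliminary results}
A real quadratic form $\mathcal Q$ is {\em extremely well approximable} if for
every $N$ there are an integral form $\mathcal Q'$ and a real number $q\ge2$ with
$\|\mathcal Q-\mathcal Q'/q\|\le q^{-N}$. We use the following consequence of a
theorem of Eskin, Margulis and Mozes.

\begin{thm}[{\cite[Theorem 1.3]{EMM}}]\label{emm}
Let $\mathcal Q$ have signature $(2,2)$ and not be extremely well approximable.
Then there are $O(T^2)$ points $u\in\Z^4$ with $|u|\le T$ and
$0<|\mathcal Q(u)|\le1$.
\end{thm}

The remaining forms are handled by a direct count, at a scale adapted to the
approximation.

\begin{lem}\label{bilinear}
Let $q$ be large and $T\asymp q^{10}$. Let $B$ be a symmetric integral $2\times2$
matrix whose entries have greatest common divisor at most $2$, and suppose that
$|Bv|\asymp q|v|$ for all $v\in\R^2$. Then there are $O(T^2)$ pairs $u,v\in\Z^2$
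with $|u|,|v|\le T$ and $u\cdot Bv=O(q)$.
\end{lem}

\begin{proof}
We may assume that $u,v\ne0$.

{\em Nonzero values.} Write $Bv=g\,(b,d)$, where $g\geq1$ and $b,d$ are coprime.
By symmetry we may assume that $|b|\le|d|$, so that $g|d|\asymp q|v|$. Then
$u\cdot Bv=gh$ with $0<|h|\ll q/g$. Given $v$ and $h$, the vector $u$ is determined
by $u_1$, and $u_1\equiv h\bar b\pmod d$.

Fix $g,d,h$. The admissible $b$ form a set $\mathcal B$, consisting of all
integers coprime to $d$ which lie in an arithmetic progression and in an interval
of length at most $2|d|$. Weil's bound for Kloosterman sums and completion give
$$\sum_{b\in\mathcal B}e^{2\pi in\bar b/d}\ll(n,d)^{1/2}|d|^{1/2+\eps}.$$
Majorize the condition $|u_1|\le T$ by a function whose Fourier transform is
supported in $[-1/T,1/T]$, and apply Poisson summation modulo $d$. The nonzero
frequencies $j$ satisfy $|j|\le|d|/T\ll q$, so $(jh,d)\ll q^2$. Hence the number
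of pairs $(b,u_1)$ is
$$\ll T|\mathcal B|/|d|+q|d|^{1/2+\eps}.$$
Summed over $g,d,h$, the first term gives
$$\ll\sum_{0<|v|\le T}\frac qg\cdot\frac T{|d|}
\ll\sum_{0<|v|\le T}\frac T{|v|}\ll T^2 .$$
There are $O(q\log q)$ pairs $(g,h)$ and $O(qT)$ values of $d$. So the second
term gives $O(q^{2+\eps}(qT)^{3/2+\eps})=O(T^2)$.

{\em The value zero.} It suffices to show that $\sum(|u||v|)^{-1}\ll1$, where the
sum runs over the primitive $u,v$ with $|u|,|v|\le T$ and $u\cdot Bv=0$.

For such a pair, the vector $(u_1v_1,\,u_1v_2+u_2v_1,\,u_2v_2)$ is orthogonal to
$(B_{11},B_{12},B_{22})$. Its direction determines $\{\pm u,\pm v\}$, by unique
factorization of binary forms. The cross product of two independent such vectors
is a nonzero integral vector proportional to $(B_{11},B_{12},B_{22})$, so it has
length $\gg q$. Therefore only $O(1)$ pairs satisfy $|u||v|\le c\sqrt q$, if $c$
is a small constant.

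Now count the pairs with $|u||v|\le H$. The greatest common divisor $g$ of the
entries of $Bv$ divides $\det B$, and $u$ is determined up to sign by $v$, with
$|u|=|Bv|/g$. So $|v|^2\ll gH/q$, and $v$ lies in the lattice
$\{v:Bv\equiv0\bmod g\}$, which has index at least $g/2$. The points of this
lattice in that disc are either collinear or $O(H/q)$ in number. As $v$ is
primitive, there are $O(\tau(|\det B|)(1+H/q))$ pairs in all. Summing over dyadic
$H\in[c\sqrt q,2T^2]$ gives
$$\sum(|u||v|)^{-1}\ll1+q^{o(1)}\big(q^{-1/2}+q^{-1}\log T\big)\ll1.\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{pair}}
Let $Q$ be the form $|\xi|^2$ in a basis of $\LL$. We first show that
$r(n)\le4$. Write $Q=\sum\theta_iQ_i$, with nonzero rational forms $Q_i$ and real
numbers $\theta_i$ that are linearly independent over $\mathbb Q$. For $u\in\Z^2$,
the value $Q(u)=n>0$ determines the value $Q_1(u)=n'$. The form $n'Q-nQ_1$ is
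nonzero, so it vanishes on at most two lines. Each line meets the ellipse $Q=n$
twice, and the claim follows.

In particular, there are $O(x)$ pairs with $|\xi|=|\xi'|$. If the form
$Q(y)-Q(y')$ is not extremely well approximable, the proposition now follows from
Theorem \ref{emm}.

Otherwise, for each $N\geq20$ there are a primitive integral binary form $Q_0$ and
a real $q>0$ with $\|Q-Q_0/q\|\ll\min(2^{-N},q^{-N})$. As $Q$ is not proportional
to an integral form, $q\to\infty$ with $N$. Let $x=q^{20}$ and let $B$ be the
Hessian matrix of $Q_0$. If $Q(y),Q(y')\le x$ and $|Q(y)-Q(y')|\le1$, then
$$(y-y')\cdot B(y+y')=2\big(Q_0(y)-Q_0(y')\big)=O(q).$$
Lemma \ref{bilinear}, with $T\asymp\sqrt x$, finishes the proof. \qed

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{rate}}
Apply Proposition \ref{upper} with a sequence $\eps_j\to0$, and let $S^{(j)}$ be
the intersection of the first $j$ sets obtained. Let $S'$ agree with $S^{(j)}$ on
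$(X_j,X_{j+1}]$. If $X_j$ grows fast enough, then $S'$ has full density. This
proves (i).

For (ii), suppose that the set in Proposition \ref{lower} meets exactly $G$ of the
gaps $I_m$. By H\"older's inequality and \eqref{count},
$x\ll G^{1/5}(x\ell^{1/8})^{4/5}$. Hence $G\gg x\ell^{-1/2}\gg|S(4x)|$ for all
large $x$. \qed

\subsection{Proof of Theorem \ref{QE}}
The arithmetic case follows from Theorem \ref{rate}(i). Suppose that $\T^2$ is not
arithmetic, and let $x$ run over the sequence of Proposition \ref{pair}.

There are $\asymp x$ points $\xi$ with $|\xi|^2\le x$. By Cauchy--Schwarz,
$\gg x$ of the intervals $[j,j+1)$ with $0\le j\le x$ meet $S$. For a large
constant $C$, and for $\gg x$ of these $j$, the interval $[j,j+2)$ contains at
most $C$ points of $S$. A gap of length at least $1/C$ then begins in $[j,j+2)$.
So there are $\gg x$ such gaps.

Let $C'$ be a second large constant. At most $O(x/C')+1$ of these gaps are longer
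than $C'$. By Lemma \ref{weak}, at most $O(Cx/\sqrt{C'})$ of the others have
$D>C'$ throughout. We are left with $\gg x$ gaps $I_m$ of length at most $C'$,
each containing a point $\lambda'$ with $D(\lambda')\le C'$.

Let $\lambda$ be any point of such a gap, and let $d=\dist(\lambda,S)$. For every
$n\in S$,
$$|n-\lambda'|\le|n-\lambda|+C'\le2C'|n-\lambda|/d.$$
Hence $D(\lambda)\le4C'^3/d^2$. So every $\xi$ for which $|\xi|^2$ is the endpoint
nearest to $\lambda$ has weight at least $2c:=1/(4C'^3)$ in \eqref{pure}.

For each of these gaps choose $\xi_m,\xi_m'\in\LL$ with $|\xi_m|^2=m$ and
$|\xi'_m|^2=m_-$. Divide the circle into finitely many arcs of length at most
$c$. For infinitely many $x$ there are $\gg x$ values of $m$ for which
$\arg\xi_m$ and $\arg\xi_m'$ lie in one fixed pair of arcs. Take a smooth
$a(\phi)\ge0$ which equals $1$ on both arcs and has $\bar a\le c$. Then
$E_a(\lambda)\ge c$ throughout these $I_m$. Since $|S(x)|\ll x$, these $m$ have
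positive upper density. They therefore meet every full density subset of $S$
infinitely often. \qed

\subsection{Proof of Theorem \ref{exc}}
It suffices to count $m\in(x,2x]$ for which the conclusion of Lemma \ref{mixed}
holds. Suppose that $|E_a(\lambda)|>\eta$ for some $\lambda\in I_m$. Then
$|N_k(\lambda)|>3\eta'D(\lambda)$ for some $k$ with $0<|k|\le k_0$, where
$\eta'>0$ and $k_0$ depend only on $a$ and $\eta$. We fix $k$.

The terms $n>4x$ contribute $O(1/x)=o(D(\lambda))$ to $N_k(\lambda)$. Hence
$$\sum_{n\le4x}\frac{|w_k(n)|-2\eta'r(n)}{(n-\lambda)^2}>0.$$
Since $(n-\lambda)^{-2}=\int_{|n-\lambda|}^\infty2R^{-3}dR$, there is an interval
$J$ centred at $\lambda$ such that
$\sum_{n\in J,\,n\le4x}(|w_k(n)|-2\eta'r(n))>0$. Put
$V(n)=\max(0,|w_k(n)|-\eta'r(n))$. Then
$$\sum_{n\in J,\ n\le4x}V(n)>\eta'\,|J\cap S\cap[0,4x]|.$$
The interval $J$ meets $S$, so it contains $m$ or $m_-$.

Choose one such interval for each $m$. Pass to a subfamily with the same union in
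which no point is covered more than twice. It follows that the number of $m$ is
$O(\sum_{n\le4x}V(n))$. For any fixed $s>1$ and $n\geq1$, Lemma \ref{hecke} gives
$V(n)\ll2^{(1-s)\omega_1(n)}\Phi_k(n)^s$. By Lemma \ref{mean},
$$\sum_{n\le4x}V(n)\ll x\ell^{2^{-s}M(s)-1}.$$
Now $2^{-s}M(s)$ is the mean of $|\cos\phi|^s$, which tends to $0$ as
$s\to\infty$. This proves the upper bound.

For the lower bound, fix $\delta>0$. By Hecke's theorem there are
$\gg_\delta x/\ell$ primes $p\le x/f^2$ of the form $|\varpi|^2$, with
$\varpi\in\OO$ and $|\arg\varpi|\le\delta$. The numbers $m=f^2p$ satisfy
$r(m)\le r_0$ for a constant $r_0$, and $f\varpi\in\LL$. Choose $\delta$ and
$a(\phi)\ge0$ so that $a=1$ on $[-\delta,\delta]$ and $\bar a<1/(2r_0)$. By
\eqref{pure}, $\lim_{\lambda\to m}E_a(\lambda)>1/(2r_0)$. \qed

\subsection{Proof of Theorem \ref{phys}}
We first show that
\begin{equation}\label{clump}
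\dist(\lambda_m,S)\le\ell^{2/5}\quad\text{for almost all }m\in S\cap(x,2x].
\end{equation}
We need an inequality of Boole's type (cf.\ \cite{AW}). The function $F$ maps the
upper half-plane to itself and is real on $\R\setminus S$. Let $y=x^{3/4}$ and
$\lambda_0\asymp x$. By Gauss's lattice point estimate,
$\operatorname{Im}F(\lambda_0+iy)\gg1$.

Let $J$ be a real interval. The harmonic measure of $J$ seen from $F(z)$ is a
bounded harmonic function of $z$, with boundary values $1_{F(\lambda)\in J}$. At
$z=\lambda_0+iy$ it is $O(|J|)$. By the Poisson formula, the set
$\{\lambda:|\lambda-\lambda_0|\le y,\ F(\lambda)\in J\}$ has measure $O(|J|y)$.
Since $\log\lambda$ varies by $o(1)$ on such a range, we conclude that for any
$\eta=\eta(x)\to0$,
\begin{equation}\label{boole}
\operatorname{meas}\{\lambda\in[x/2,2x]:
|F(\lambda)-\alpha_0-\alpha_1\log\lambda|\le\eta\}=o(x).
\end{equation}

Let $m\in S_1$, and let $I_m'$ be the interval of $\lambda\in I_m$ with
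$\dist(\lambda,S)\ge\ell^{2/5}$. Since $F'=D$, properties (1)--(3) show that the
variation of $F$ on $I_m'$ is
$$\ll\ell^{(\log2)/2-2/5+\eps}+\ell^{\sqrt2-3/2+2\eps}=o(1).$$
If $\lambda_m\in I_m'$, then by \eqref{coupling} all of $I_m'$ lies in a set of
the form \eqref{boole}. For fixed $\delta>0$, this happens for only
$o(x\ell^{-1/2})$ gaps of length at least $\delta\ell^{1/2}$. By
\eqref{smallgaps} there are $O(\delta x\ell^{-1/2})$ shorter gaps. Letting
$\delta\to0$ proves \eqref{clump}.

Now let $m\in S_1$ satisfy \eqref{clump}. Let $m_*\in\{m,m_-\}$ be the endpoint
nearest to $\lambda_m$, at distance $d\le\ell^{2/5}$. Every other $n\in S$ has
$|n-\lambda_m|\ge|n-m_*|/2$. By properties (1) and (3),
\begin{equation}\label{one}
\begin{split}
d^2D(\lambda_m)&=r(m_*)+O(\ell^{\sqrt2-6/5+\eps})=(1+o(1))r(m_*),\\
d^2\sum_{n\ne m_*}\frac{W(n)}{(n-\lambda_m)^2}&\ll\ell^{M_*-6/5+\eps}
\ll\ell^{-1/10}.
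\end{split}
\end{equation}
So \eqref{EW} gives $E_a(\lambda_m)\ll\ell^{-(\log2)/2+2\eps}$. Diagonalizing in
$\eps$ as before proves the upper bound.

Finally let $\LL=\Z[i]$, and fix $k\neq0$ with $4\mid k$. By \eqref{one},
$$\frac{N_k(\lambda_m)}{D(\lambda_m)}
=\frac{w_k(m_*)+O(\ell^{-1/10})}{(1+o(1))r(m_*)}.$$
It remains to show that $|w_k(n)|\ge\ell^{-\eps}$ for almost all $n\in S(2x)$.

The function $|w_k(n)|/4$ is multiplicative. It equals $1$ at powers of $2$ and at
even powers of primes $p\equiv3\bmod4$. If $p\equiv1\bmod4$, write
$p=|\varpi|^2$ and $\theta_p=\arg\varpi$. Then
$$\frac{|w_k(p^e)|}4=\Big|\frac{\sin((e+1)k\theta_p)}{\sin(k\theta_p)}\Big|
\ge p^{-e|k|},$$
because no positive power of $\varpi$ is real. For small $s>0$, let
$u(n)=(|w_k(n)|/4)^{-s}$ on $S$, and $u(n)=0$ elsewhere.

By a theorem of Kubilius \cite{Kub}, there is $c>0$ such that a sector of angle
$\eta\ge y^{-c}$ contains $O(\eta y/\log y)$ Gaussian primes of norm at most $y$.
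If $s|k|<\min(c,1)/4$, this makes $u(p)=|2\cos k\theta_p|^{-s}$ uniformly
integrable over the primes $p\le y$. Hecke's theorem then gives
$\sum_{p\le y}u(p)\sim\frac12M(-s)y/\log y$. By \eqref{HR} below,
$\sum_{n\le2x}u(n)\le x\ell^{M(-s)/2-1+o(1)}$. Since $M(-s)=1+O(s^2)$, Markov's
inequality with $s$ small finishes the proof. \qed

\section{Number theoretic background}\label{sec:nt}

\subsection{Lattice points and Hecke characters}
\subsubsection{Proof of Lemma \ref{hecke}}
Let $K_f$ be the group of $\alpha\in K^\times$ with $\alpha\equiv1\bmod^\times f$.
If $\xi$ and $\alpha\xi$ are both integral, with $\alpha\in K_f$, then their
difference lies in $f\OO$. So either both lie in $\LL$ or neither does.

An integral $\xi$ of norm $n$ has $(\xi)=\fd\fa$ with $N\fd=n_0$ and $N\fa=n_1$.
There are at most $\tau(n_0)$ choices of $\fd$. Fix $\fd$. The elements
$\xi\in K^\times$ for which $(\xi)\fd^{-1}$ is coprime to $f$ fall into at most
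$6h_f$ orbits of $K_f$. The map $\xi\mapsto\fa=(\xi)\fd^{-1}$ is a bijection from
each orbit onto a ray class.

If $\xi'$ represents an orbit and $\fa'$ is its image, then
$$\Big(\frac{\xi'}{|\xi'|}\Big)^k\frac1{h_f}\sum_{\psi\in\Psi_k}
\frac{\psi(\fa)}{\psi(\fa')}$$
equals $(\xi/|\xi|)^k$ when $\fa$ is the image of an element $\xi$ of this orbit.
It vanishes on the other ray classes. Sum over the integral $\fa$ of norm $n_1$,
over the orbits whose integral elements lie in $\LL$, and over $\fd$. This gives
the formula for $w_k(n)$.

Now let $\xi\in\LL$ have norm $n$. For each split prime $p\mid n_1$, choose a
prime ideal $\fp\mid(\xi)$ above $p$. Group these primes according to the ray
class of $\bar\fp/\fp$. From each group select a subset whose size is divisible by
$h_f$. There are $\gg2^{\omega_1(n)}$ such selections. For each of them
$\prod\bar\fp/\fp=(\alpha)$ with $\alpha\in K_f$, and $\alpha\xi$ is a point of
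$\LL$ of norm $n$. Different selections give different points. \qed

\subsection{Bounding mean values of multiplicative functions}
Let $u\ge0$ be multiplicative, with $\sum_{p\le y}u(p)\log p\ll y$ and
$\sum_p\sum_{e\ge2}u(p^e)p^{-e}\log p^e\ll1$. By
\cite[Theorem III.3.5]{Ten},
\begin{equation}\label{HR}
\frac\ell x\sum_{n\le x}u(n)\ll\sum_{n\le x}\frac{u(n)}n
\ll\exp\Big(\sum_{p\le x}\frac{u(p)}p\Big).
\end{equation}
If $u(p)\ll1$, the second bound also holds in reverse. To see this, restrict to
squarefree $n$ composed of primes below a small power of $x$.

Hecke's theorem states that $\sum_{N\fp\le y}\psi(\fp)=o(y/\log y)$ for each
nontrivial $\psi\in\bigcup_k\Psi_k$. Its quantitative form
\cite[Theorems 5.13 and 5.35]{IK} implies, uniformly in $x$,
\begin{equation}\label{PNT}
\sum_{N\fp\le x}\frac{\psi(\fp)}{N\fp}\ll\log(2|k|)
\qquad(\psi\in\Psi_k,\ k\ne0).
\end{equation}

\subsubsection{Proof of Lemma \ref{mean}}
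Let $\psi\in\Psi_k$ with $k\ne0$. If $p\nmid f$ is inert then $t_\psi(p)=0$. If
$p=\fp\bar\fp$ splits then $|t_\psi(p)|=|1+\chi(\fp)|$, where
$\chi(\fa)=\psi(\fa)/\psi(\bar\fa)$ belongs to $\Psi_{2k}$. The Fourier series of
$|1+e^{i\phi}|^s$ has constant term $M(s)$, and its $j$-th coefficient is
$O(|j|^{-1-s})$. Applying \eqref{PNT} to each $\chi^j$, we obtain
\begin{equation}\label{primes}
\sum_{p\le x}\frac{|t_\psi(p)|^s}p=\frac{M(s)}2L+O_s(\log(2|k|)).
\end{equation}
The upper bounds follow on applying \eqref{HR} to
$z^{\omega_1(n)}(\tau(n_0)|t_\psi(n_1)|)^s$ for each $\psi$. For $k=0$ we use
$|t_\psi(p)|\le2$ in place of \eqref{primes}. The case of $\beta$ is the same.

To prove \eqref{meanlower}, fix $n_0$ and $\psi_0\in\Psi_k$ with
$c_{\psi_0}(n_0)\ne0$. Consider $n=n_0n'p\in(x,2x]$, where $n'\le x^{1/3}$ is
coprime to $f$ and $p=\fp\bar\fp$ splits. Then
$$w_k(n)=\sum_{\psi\in\Psi_k}c_\psi(n_0)t_\psi(n')
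\big(\psi(\fp)+\psi(\bar\fp)\big).$$
The $2h_f$ characters $\psi(\fa)$ and $\psi(\bar\fa)$ are distinct, since
$k\ne-k$. By Hecke's theorem they are asymptotically orthogonal on the prime
ideals in question.

Let $\kappa^2=\sum_\psi|c_\psi(n_0)t_\psi(n')|^2$. For fixed $n'$, the mean of
$|w_k(n)|^2$ over $p$ is therefore $\gg\kappa^2$, while $|w_k(n)|\ll\kappa$. So the
mean of $|w_k(n)|^{1/2}$ is $\gg\kappa^{1/2}\gg|t_{\psi_0}(n')|^{1/2}$. By the
reverse of \eqref{HR} and by \eqref{primes},
$$\sum_{x<n\le2x}|w_k(n)|^{1/2}\gg\frac x\ell\sum_{n'\le x^{1/3}}
\frac{|t_{\psi_0}(n')|^{1/2}}{n'}\gg x\ell^{M_*/2-1}.\qed$$

\subsection{Large multiplicities in almost all short intervals}
We now prove Proposition \ref{short}. Recall that $S_0$ is the set of norms of
nonzero elements of $\OO$. Let
$$j=\lceil L/\sqrt2\,\rceil,\qquad\GG=\{n\in S_0:\omega_1(n)\ge j\}.$$
We have $f^2\GG\subset S$, and $r(f^2n)\gg2^j$ for $n\in\GG$. After rescaling by
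$f^2$, it is enough to prove the statement with $n\in\GG$ as the conclusion.

Since $1_\GG(n)\le2^{(\omega_1(n)-j)/2}\beta(n)$, Lemma \ref{mean} and Theorem
\ref{henriot} give
\begin{equation}\label{Gbounds}
\sum_{y<n\le2y}1_\GG(n)\ll y\ell^{-\rho},\qquad
\sum_{y<n\le2y}1_\GG(n)1_\GG(n+h)\ll\fS(h)y\ell^{-2\rho}
\end{equation}
for $\sqrt x\le y\le x$ and $0<|h|\le y/2$.

\subsubsection{A measure supported on $\log\GG$}
Let $\PP$ be the set of split primes in $S_0$. It has density $\kappa=1/(2h_K)$
among the primes, where $h_K$ is the class number of $K$. Put
$$P_1=\ell^\eps,\quad J=\lceil200/\eps\rceil,\quad P_2=P_1^J,\quad
X=\frac x{P_1P_2},\quad H=P_1\ell^\rho,\quad T=\frac xH.$$
Let $\MM$ be the set of $m\in\GG\cap[x^{2/3},x^{3/4}]$ having no prime factor in
$(P_1,2P_1]\cup(P_2,2P_2]$. We claim that
\begin{equation}\label{Delta}
\ell^{1-\rho-o(1)}\le\Delta:=\sum_{m\in\MM}\frac1m\le\ell .
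\end{equation}

Indeed, let $m'$ be a product of $j$ distinct split primes up to $x^{1/(2j)}$,
lying outside these two intervals and not dividing $f$. The sum of $1/m'$ is at
least $(L/2-O(\log L))^j/j!=\ell^{1-\rho-o(1)}$. Multiply $m'$ by a prime
$q\in[x^{2/3}/m',x^{3/4}/m']$ which is the norm of a prime ideal in a class chosen
so that $m'q\in S_0$. For each $m'$ the sum of $1/q$ is $\gg1$, and
\eqref{Delta} follows.

For $i=1,2$, let $\mu_i$ be the uniform probability measure on
$\{\log p:p\in\PP\cap(P_i,2P_i]\}$. Its atoms have mass $O(L/P_i)$. Fix a smooth
$V\geq0$, supported in $[-3,3]$ and equal to $1$ on $[-2,2]$. Define
$$\nu=\sum_{m\in\MM}\sum_{p\in\PP}\frac{\log p}{pm}\,
V\Big(\log\frac{pm}X\Big)\delta_{\log pm},\qquad
\nu_0=\kappa\Delta\,V(u-\log X)\,du .$$
Only primes $p\in(x^{1/5},x^{1/2}]$ occur in $\nu$. Let $\phi$ be a smooth
probability density supported in $[-1,1]$, and put $\phi_T(u)=T\phi(Tu)$.

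Let $\mathcal E$ be the set of $u\in[\log x,\log2x]$ at distance more than $1/T$
from $\log\GG$. We must show that $\mathcal E$ has measure $O(\ell^{-\eps/100})$.
The measure $\mu_1*\mu_2*\nu$ is supported on $\log\GG$, whereas
$\mu_1*\mu_2*\nu_0*\phi_T=\kappa\Delta$ on $[\log x,\log2x]$. Write
$\hat\mu(t)=\int e^{-itu}d\mu(u)$. By Plancherel's theorem,
\begin{equation}\label{planch}
\Delta^2\operatorname{meas}(\mathcal E)\ll
\int_\R\big|\hat\mu_1(t)\hat\mu_2(t)(\hat\nu(t)-\hat\nu_0(t))\hat\phi(t/T)\big|^2dt .
\end{equation}
The range $|t|>x^{11/10}$ is negligible because $\hat\phi$ decays rapidly. We
split the remaining range into three parts.

\subsubsection{The range where $|\hat\mu_1|\le P_1^{-1/100}$}
This range contributes
$$\ll P_1^{-1/50}\big(\|\mu_2*\nu*\phi_T\|_2^2+\Delta^2\big).$$
The atoms of $\mu_2*\nu$ are at points $\log n$ with $n\in\GG$ and
$n\asymp x/P_1$. Each $n$ arises in $O(1)$ ways, so each atom has mass
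$O(L\ell P_1/x)$. Two atoms interact only if $|n-n'|\ll\ell^\rho$. By
\eqref{Gbounds},
$$\|\mu_2*\nu*\phi_T\|_2^2\ll T\Big(\frac{L\ell P_1}x\Big)^2\frac x{P_1}\,
\ell^{-\rho}=L^2\ell^{2-2\rho}.$$
In view of \eqref{Delta}, the contribution is at most
$\Delta^2\ell^{-\eps/50+o(1)}$.

\subsubsection{The range where $|\hat\mu_1|>P_1^{-1/100}$ and
$|\hat\mu_2|\le P_2^{-1/50}$}
Here $|\hat\mu_1\hat\mu_2|\le P_2^{-1/100}|\hat\mu_1|^{J+1}$. The atoms of
$\mu_1^{*(J+1)}*\nu$ are at points $\log n$ with $n\asymp x$, and they have mass
$O(L^{J+1}\ell/x)$. So the convolution of this measure with $\phi_T$ is
$O(L^{J+1}\ell)$, and its support has length $O(1)$. The same is true with
$\nu_0$ in place of $\nu$. This range therefore contributes at most
$P_2^{-1/50}\ell^{2+o(1)}\ll\ell^{-1}$.

\subsubsection{The range $\mathcal T$ where $|\hat\mu_2|>P_2^{-1/50}$}
We use two estimates for sets of $R$ points in $[-T',T']$ which are at least $1$
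apart. First, if $|a_p|\le1$ and $|\sum_{P\le p\le2P}a_pp^{-1-it}|\ge1/Y$ at each
point, then by \cite[Lemma 8]{MR},
$$R\ll Y^2\,T'^{\,2(\log Y+\log\log T')/\log P}.$$
Take $P=P_2\geq\ell^{200}$, $Y=P_2^{1/50+o(1)}$ and $T'=x^{11/10}$. We find that
$\mathcal T$ is covered by $O(x^{1/10})$ unit intervals.

Second, by the Hal\'asz--Montgomery inequality \cite[Theorem 9.6]{IK}, the sum of
$|\sum_{n\le N}a_nn^{-it}|^2$ over the points is
$O((N+R\sqrt{T'})\log T'\sum|a_n|^2)$. Apply this to the dyadic pieces of
$U(t)=\sum_{m\in\MM}m^{-1-it}$. Since $1/10+11/20<2/3$, we obtain
\begin{equation}\label{HM}
\int_{\mathcal T}|U(t-t')|^2dt\ll\ell^3\qquad\text{uniformly in }t'\in\R.
\end{equation}

Now write $V(v)=\int\tilde V(t')e^{it'v}dt'$, with $\tilde V$ rapidly decreasing.
Then
$$\hat\nu(t)-\hat\nu_0(t)=\int\tilde V(t')X^{-it'}U(t-t')\Pi(t-t')\,dt',$$
where
$$\Pi(t)=\sum_{\substack{p\in\PP\\ x^{1/5}<p\le x^{1/2}}}\frac{\log p}{p^{1+it}}
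-\kappa\int_{x^{1/5}}^{x^{1/2}}\frac{dy}{y^{1+it}}.$$
The $L$-functions of the class group characters of $K$ have the
Vinogradov--Korobov zero-free region
$\sigma\geq1-c(\log|t|)^{-2/3}(\log\log|t|)^{-1/3}$ for large $|t|$
\cite{Col}. The usual contour shift then gives $\Pi(t)\ll\ell^{-10}$ for
$|t|\le x^2$. The range $|t'|>x$ is negligible, so by \eqref{HM} the set
$\mathcal T$ contributes $O(\ell^{-17})$.

\medskip
Inserting the three bounds into \eqref{planch} gives
$\operatorname{meas}(\mathcal E)\le\ell^{-\eps/50+o(1)}$. This proves Proposition
\ref{short}. \qed

\end{document}
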